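\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\pdeg}{\mathrm{pdeg}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\mc}[1]{\mathcal{#1}}

\title{A Simpler Proof of the Probabilistic Degree Bounds\\ for $n$-variate Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Srinivasan and Venkitesh (RANDOM 2021) related the least probabilistic degree of a Boolean function that depends on all $n$ of its variables to the probabilistic degree of OR. If the latter is $(\log n)^{c\pm o(1)}$ over the reals, then the former is $(\log n)^{c/(c+1)\pm o(1)}$. Their lower bound goes through Huang's Sensitivity theorem, the structure of decision trees, Tur\'an's theorem and the bit complexity of linear systems. Their upper bound uses the Hadamard code.

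We give short, self-contained proofs of both bounds that use none of these tools. The proofs lose only constant factors: if OR has probabilistic degree $\Theta((\log n)^c)$, then the answer is $\Theta((\log n)^{c/(c+1)})$.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

A Boolean function that is represented by a real polynomial of low degree cannot depend on too many variables. Nisan and Szegedy~\cite{NS} made this precise for exact representations, and one can ask for a similar statement for any other kind of representation. We use the following terminology.

\begin{definition}[Sensitivity and truly $n$-variate functions]
Let $f:\{0,1\}^n\to\{0,1\}$. A coordinate $i$ is \emph{sensitive} at an input $a$ if flipping $a_i$ changes the value of $f$. The \emph{sensitivity} of $f$ is the largest number of coordinates that are sensitive at one input. We call $f$ \emph{truly $n$-variate} if every coordinate is sensitive at some input.
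\end{definition}

For two classical notions of degree, the minimum over truly $n$-variate functions is known.
\begin{enumerate}
\item For exact degree it is $\log n\pm O(1)$, by work of Nisan and Szegedy~\cite{NS} and of Chiarelli, Hatami and Saks~\cite{CHS}.
\item For approximate degree it is $\Theta(\log n/\log\log n)$, by work of Ambainis and de Wolf~\cite{AdW}.
\end{enumerate}
This paper concerns a third notion, which originates in the circuit lower bounds of Razborov~\cite{Razborov}.

\begin{definition}[Probabilistic degree]
An \emph{$\varepsilon$-error probabilistic polynomial} for $f:\{0,1\}^n\to\{0,1\}$ is a finitely supported random polynomial $\bm{P}\in\mathbb{R}[x_1,\ldots,x_n]$ with $\Pr[\bm{P}(a)\neq f(a)]\le\varepsilon$ for every $a\in\{0,1\}^n$. Its degree is the largest degree in its support. We write $\pdeg_\varepsilon(f)$ for the least degree of such a $\bm{P}$, and $\pdeg(f)$ for $\pdeg_{1/3}(f)$.
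\end{definition}

\begin{question}\label{qn:main}
What is the minimum of $\pdeg(f)$ over all truly $n$-variate $f$?
\end{question}

Srinivasan and Venkitesh~\cite{SV} answered Question~\ref{qn:main} in terms of $\pdeg(\OR_m)$, the probabilistic degree of the OR of $m$ bits. This quantity is at most $O(\log m)$~\cite{BRS,Tarui} and at least $(\log m)^{1/2-o(1)}$~\cite{HS}. Their proof is the only one we know of, and our purpose is to give a simpler one.

\subsection{Results}

We reprove both main theorems of~\cite{SV}. In each, $c>0$ is a constant.

\begin{theorem}[\cite{SV}]\label{thm:lbd}
If $\pdeg(\OR_m)\ge(\log m)^{c-o(1)}$ as $m\to\infty$, then every truly $n$-variate Boolean function has probabilistic degree at least $(\log n)^{c/(c+1)-o(1)}$.
\end{theorem}

\begin{theorem}[\cite{SV}]\label{thm:ubd}
If $\pdeg(\OR_m)\le(\log m)^{c+o(1)}$ as $m\to\infty$, then for every large $n$, some truly $n$-variate Boolean function has probabilistic degree at most $(\log n)^{c/(c+1)+o(1)}$.
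\end{theorem}

The bounds on OR quoted above allow $c=1/2$ in the first theorem and $c=1$ in the second.

\begin{corollary}[\cite{SV}]
The minimum in Question~\ref{qn:main} lies between $(\log n)^{1/3-o(1)}$ and $(\log n)^{1/2+o(1)}$.
\end{corollary}

\begin{remark}\label{rem:const}
If $\pdeg(\OR_m)=\Theta((\log m)^c)$, our proofs show that the minimum is $\Theta((\log n)^{c/(c+1)})$. Under this hypothesis, the lower bound of~\cite{SV} is weaker by a factor of $(\log\log n)^2$.
\end{remark}

\subsection{Proof Outline}

\paragraph{The Upper Bound.}
As in~\cite{AdW,SV}, the function reads an encoded address, checks the encoding with one OR, and outputs the addressed bit. In~\cite{SV}, each symbol of the address is a Hadamard codeword, which is checked by linearity constraints and decoded by orthogonality. We write each symbol in unary. Decoding is then done by a monomial, and the check only looks for two ones in the same block.

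\paragraph{The Lower Bound.}
We keep the division of~\cite{SV} into two cases according to the sensitivity $s$ of $f$, and change the argument in each.

For large $s$, one reduces OR to $f$. The reduction in~\cite{SV} samples the input at $\log s$ different rates, lowers the error to $O(1/\log s)$, and combines the results with the polynomial of~\cite{BRS,Tarui}. Ours makes five calls to $f$. A function of sensitivity $s$ distinguishes, after a shift, weight $0$ from weight $1$ on $s$ coordinates. We plant a random bit among a random half of the input bits, shuffle, and ask $f$ for the planted bit. On the zero input it is always right. On any other input it is often wrong, since it cannot tell the planted bit from a real one. The idea of planting and shuffling is borrowed from the reduction of Raz and Wigderson~\cite{RW} from Set Disjointness.

For small $s$, one shows that $n\le s^{O(d)}$, where $d=\pdeg(f)$. This is the longest part of~\cite{SV}. There, Huang's theorem~\cite{Huang} (or Nisan's~\cite{Nisan}, if block sensitivity is used) supplies a shallow decision tree. An analysis of its paths, Tur\'an's theorem and a random projection then produce a `pseudoaddressing' function. Finally, that function is shown to be hard by counting polynomials of small bit complexity.

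We retain the random projection and the use of counting, but do not look for any structure inside $f$. Each coordinate $i$ is sensitive at an input of weight less than $2s$. To all these $n$ inputs we add the same sparse random set $\bm{W}$. Low sensitivity makes $f$ stable under sparse noise, so its value at the $i$th input usually reveals whether $i\in\bm{W}$. We also hash the coordinates into $O(s^2)$ buckets and round the original inputs up to unions of buckets. For $f$ this is just more sparse noise, but it leaves a polynomial of degree $d$ with only $s^{O(d)}$ coefficients. These are too few to predict $\bm{W}$ unless $n\le s^{O(d)}$. This last step is in the spirit of the one-way communication lower bound for the Index function~\cite{KNR}.

\section{Preliminaries}

\paragraph{Notation.}
Random objects are set in boldface, and $\log$ is to base $2$. A subset of $[n]$ is identified with its indicator vector, so functions and polynomials can be evaluated at sets.

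\begin{fact}\label{fac:pdeg}
Let $f$ be a Boolean function.
\begin{enumerate}
\item (Substitution) Replacing the inputs of $f$ by constants, variables or negated variables does not increase $\pdeg_\varepsilon$. Neither does negating the output.
\item (Error reduction~\cite{HS}) $\pdeg_{1/20}(f)=O(\pdeg(f))$.
\end{enumerate}
\end{fact}

\begin{proof}
The operations in Item 1 are affine. For Item 2, apply the multilinear polynomial for Majority to a large constant number of independent copies of a $1/3$-error polynomial. With probability at least $19/20$, more than half of the copies are correct. Fixing these arguments makes the multilinear polynomial constant, so the other arguments do not matter, even if they are not Boolean.
\end{proof}

We also need the pointwise noise stability of functions of low sensitivity, due to Gopalan, Nisan, Servedio, Talwar and Wigderson~\cite{GNSTW}. We prove the form we use by the gradient bound of Shi (see~\cite[Section 4.4]{HKP}).

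\begin{lemma}[Noise stability]\label{lem:noise}
Let $f:\{0,1\}^n\to\{0,1\}$ have sensitivity $s$. Let $\bm{x}$ be obtained from $a\in\{0,1\}^n$ by flipping its bits independently, each with probability at most $\delta$. Then $\Pr[f(\bm{x})\ne f(a)]\le\delta s$.
\end{lemma}

\begin{proof}
For $\mu\in[0,1]^n$, let $F(\mu)=\E[f(\bm{z})]$, where $\bm{z}$ has independent bits with means $\mu_1,\ldots,\mu_n$. The derivative $\partial_jF(\mu)$ is the expected change in $f(\bm{z})$ when the $j$th bit is switched from $0$ to $1$. So $|\partial_jF(\mu)|\le\Pr[j\text{ is sensitive at }\bm{z}]$, and hence $\sum_j|\partial_jF(\mu)|\le s$. By the mean value theorem,
\[
\Pr[f(\bm{x})\ne f(a)]=|F(\E[\bm{x}])-F(a)|\le s\cdot\|\E[\bm{x}]-a\|_\infty\le\delta s.\qedhere
\]
\end{proof}

\section{The Lower Bound: Proof of Theorem~\ref{thm:lbd}}

We prove two unconditional lemmas. The hypothesis on OR is used only when we combine them.

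\subsection{The case of large sensitivity}

\begin{lemma}\label{lem:large}
If $f$ has sensitivity $s\ge2$, then $\pdeg(\OR_{s-1})\le5\,\pdeg_{1/20}(f)=O(\pdeg(f))$.
\end{lemma}

\begin{proof}
Take an input with $s$ sensitive coordinates and fix all other coordinates to their values there. After negating some inputs and possibly the output, we get $g:\{0,1\}^s\to\{0,1\}$ that is $0$ at the zero vector and $1$ at each vector of weight one.

Choose $\bm{b}\in\{0,1\}^s$ and a permutation $\bm{\pi}$ of $[s]$, uniformly and independently. Given $x\in\{0,1\}^{s-1}$, define $\bm{y}\in\{0,1\}^s$ by
\[
\bm{y}_{\bm{\pi}(j)}=\bm{b}_jx_j\quad(j<s),\qquad\qquad\bm{y}_{\bm{\pi}(s)}=\bm{b}_s.
\]
If $x=0$, then $\bm{y}$ has weight $\bm{b}_s$, so $g(\bm{y})=\bm{b}_s$. Suppose instead that $x_j=1$ for some $j$. Exchanging $(\bm{b}_j,\bm{\pi}(j))$ with $(\bm{b}_s,\bm{\pi}(s))$ changes neither $\bm{y}$ nor the distribution of $(\bm{b},\bm{\pi})$. Therefore
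\[
2\Pr[g(\bm{y})\ne\bm{b}_s]=\Pr[g(\bm{y})\ne\bm{b}_s]+\Pr[g(\bm{y})\ne\bm{b}_j]\ge\Pr[\bm{b}_s\ne\bm{b}_j]=\frac12.
\]

For each value of $(\bm{b},\bm{\pi})$, the function $x\mapsto g(\bm{y})\oplus\bm{b}_s$ has a $1/20$-error probabilistic polynomial of degree at most $\pdeg_{1/20}(f)$, by Fact~\ref{fac:pdeg}. Obtain $\bm{R}$ by sampling first $(\bm{b},\bm{\pi})$ and then this polynomial. Then $\Pr[\bm{R}(0)\ne0]\le1/20$, and $\Pr[\bm{R}(x)=1]\ge1/4-1/20=1/5$ for each $x\ne0$. With five independent copies of $\bm{R}$, the polynomial $1-\prod_{t=1}^5(1-\bm{R}_t)$ differs from $\OR_{s-1}$ with probability at most $5/20$ at $x=0$, and at most $(4/5)^5$ at any other input. Both are below $1/3$.
\end{proof}

\subsection{The case of small sensitivity}

\begin{lemma}\label{lem:small}
If $f$ is truly $n$-variate, with sensitivity $s$ and probabilistic degree $d$, then
\[
\frac{n}{\ln(n+1)}\le288\,(5s)^{2d+2}.
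\]
\end{lemma}

For each $i\in[n]$, let $A_i\subseteq[n]\setminus\{i\}$ be a smallest set with $f(A_i)\ne f(A_i\cup\{i\})$. Every $j\in A_i$ is sensitive at $A_i$ or at $A_i\cup\{i\}$, since otherwise $A_i\setminus\{j\}$ would be a smaller choice. The coordinate $i$ is sensitive there too, so\footnote{A similar count is used in~\cite{GNSTW} to show that $f$ is determined by its values on a ball of radius $2s$.}
\begin{equation}\label{eq:size}
|A_i|+1\le2s.
\end{equation}

Set $r=24s^2$ and $p=1/r$, and choose the following independently:
\begin{itemize}
\item a uniformly random map $\bm{h}:[n]\to[r]$;
\item a set $\bm{W}\subseteq[n]$ whose indicator bits $\bm{W}_1,\ldots,\bm{W}_n$ are independent with mean $p$;
\item a $1/3$-error probabilistic polynomial $\bm{P}$ of degree $d$ for $f$.
\end{itemize}
Define
\[
\bm{X}_i=\bm{h}^{-1}(\bm{h}(A_i))\cup\bm{W}\qquad\text{and}\qquad\bm{T}=\{i\in[n]:\bm{P}(\bm{X}_i)\ne f(A_i)\}.
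\]
We view $\bm{T}$ as a guess for $\bm{W}$. The next two claims say that the guess is correlated with $\bm{W}$, and that it comes from a short list which does not depend on $\bm{W}$.

\begin{claim}\label{clm:guess}
For every $i$, we have $\Pr[i\in\bm{T}\mid i\in\bm{W}]\ge7/12$ and $\Pr[i\in\bm{T}\mid i\notin\bm{W}]\le5/12$.
\end{claim}

\begin{claim}\label{clm:list}
Let $k=(r+1)^d$. For every $h:[n]\to[r]$, there is a family $\mc{T}_h$ of at most $(n+1)^k$ subsets of $[n]$ such that $\bm{T}\in\mc{T}_h$ whenever $\bm{h}=h$.
\end{claim}

Given the claims, the lemma follows by the usual Chernoff-type calculation.

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $v=p(1-p)$ and $\bm{D}=\sum_{i\in\bm{T}}(\bm{W}_i-p)$. By Claim~\ref{clm:guess},
\[
\E[\bm{D}]=v\sum_{i=1}^n\big(\Pr[i\in\bm{T}\mid i\in\bm{W}]-\Pr[i\in\bm{T}\mid i\notin\bm{W}]\big)\ge\frac{vn}{6}.
\]
Let $\lambda=1/12$. Since $e^t\le1+t+t^2$ for $|t|\le1$, we have $\E[e^{\lambda(\bm{W}_i-p)}]\le e^{\lambda^2v}$. By Jensen's inequality, Claim~\ref{clm:list} and the independence of $\bm{W}$ and $\bm{h}$,
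\[
e^{\lambda vn/6}\le\E[e^{\lambda\bm{D}}]\le\max_h\sum_{T\in\mc{T}_h}\ \prod_{i\in T}\E[e^{\lambda(\bm{W}_i-p)}]\le(n+1)^ke^{\lambda^2vn}.
\]
Taking logarithms gives $vn/144\le k\ln(n+1)$. The lemma follows because $k/v\le2r(r+1)^d\le2(25s^2)^{d+1}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:guess}]
Condition on $\bm{W}_i$ and on the values of $\bm{h}$ on $A_i$. This fixes the set $B=A_i\cup(\bm{W}\cap\{i\})$, which is contained in $\bm{X}_i$. An element $j\notin B$ lies in $\bm{X}_i$ exactly when $\bm{h}(j)\in\bm{h}(A_i)$ or $j\in\bm{W}$. These events are independent for different $j$, and by~\eqref{eq:size} each has probability at most $(|A_i|+1)/r\le1/(12s)$. By Lemma~\ref{lem:noise}, $f(\bm{X}_i)\ne f(B)$ with probability at most $1/12$.

As $\bm{P}$ is independent of $(\bm{h},\bm{W})$, we also have $\bm{P}(\bm{X}_i)\ne f(\bm{X}_i)$ with probability at most $1/3$. So $\bm{P}(\bm{X}_i)=f(B)$ with probability at least $7/12$. In that event $i\in\bm{T}$ if and only if $f(B)\ne f(A_i)$, which by the choice of $A_i$ holds if and only if $i\in\bm{W}$.
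\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:list}]
A polynomial $Q(y_1,\ldots,y_r)$ of degree at most $d$ has $\binom{r+d}{d}\le k$ coefficients. Consider the following $n$ linear equations in these coefficients, where $h(A_i)\subseteq[r]$ is read as a point of $\{0,1\}^r$:
\[
Q(h(A_i))=f(A_i),\qquad i\in[n].
\]
Let $\mc{T}_h$ consist of the sets $\{i:Q\text{ violates equation }i\}$, over all $Q$. The equations satisfied by a given $Q$ form a consistent system in at most $k$ unknowns, which is therefore equivalent to a subsystem of at most $k$ equations. This subsystem determines the set, since $Q$ satisfies equation $i$ exactly when the subsystem implies it. Hence $|\mc{T}_h|\le(n+1)^k$. (This is the standard count of zero-patterns in the linear case; cf.~\cite{RBG}.)

Now suppose $\bm{h}=h$. In $\bm{P}$, replace $x_j$ by $1$ if $j\in\bm{W}$ and by $y_{h(j)}$ otherwise. The resulting polynomial $\bm{Q}$ has degree at most $d$, and $\bm{Q}(h(A_i))=\bm{P}(\bm{X}_i)$ for every $i$. Thus $\bm{T}\in\mc{T}_h$.
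\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:lbd}}

Let $f$ be truly $n$-variate, with sensitivity $s$ and probabilistic degree $d$. Put $L=(\log n)^{1/(c+1)}$ and $m=\lfloor2^L\rfloor$. If $s\le m$, then Lemma~\ref{lem:small} gives
\[
2d+2\ge\frac{\log n-O(\log\log n)}{L+\log5}=(1-o(1))L^c.
\]
If $s>m$, then $\OR_m$ is a restriction of $\OR_{s-1}$, and Lemma~\ref{lem:large} gives $d=\Omega(\pdeg(\OR_m))$. In both cases,
\begin{equation}\label{eq:lbd}
d=\Omega\big(\min\{L^c,\ \pdeg(\OR_m)\}\big).
\end{equation}
Since $\log m=\Theta(L)$, the hypothesis yields $d\ge L^{c-o(1)}=(\log n)^{c/(c+1)-o(1)}$.\qed

\section{The Upper Bound: Proof of Theorem~\ref{thm:ubd}}

\paragraph{Construction.}
Let $r\ge1$ and $q\ge2$ be integers, and let $S\subseteq[q]^r$ be a nonempty set of addresses. The variables are an $r\times q$ array $(x_{j,\alpha})$ and one bit $z_a$ for each $a\in S$. Define
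\[
f(x,z)=\Bigg(1-\bigvee_{j\in[r],\ \alpha<\beta}x_{j,\alpha}x_{j,\beta}\Bigg)\cdot\sum_{a\in S}z_a\prod_{j=1}^rx_{j,a_j}.
\]

\paragraph{Analysis.}
If some row of $x$ has two ones, the first factor is zero. Otherwise at most one term of the sum is nonzero. So $f$ is Boolean.

Given $a\in S$, take an input in which $z_a=1$ and each row $j$ has a single one, in position $a_j$. Here $f=1$, and flipping $z_a$ or any entry of $x$ makes $f=0$. So $f$ depends on all of its $rq+|S|$ variables.

The OR in the definition is applied to $m=r\binom q2$ monomials of degree two. Replacing it by a probabilistic polynomial gives
\begin{equation}\label{eq:ubd}
\pdeg(f)\le2\,\pdeg(\OR_m)+r+1.
\end{equation}

\paragraph{Parameters.}
Given a large $n$, again put $L=(\log n)^{1/(c+1)}$, and take $r=\lceil L^c\rceil$ and $q=\lceil2^L\rceil$. Then $rq<n\le q^r$, so we can choose $S$ of size $n-rq$, which makes $f$ truly $n$-variate. Since $\log m=\Theta(L)$, the hypothesis and~\eqref{eq:ubd} yield $\pdeg(f)\le L^{c+o(1)}=(\log n)^{c/(c+1)+o(1)}$.\qed

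\medskip
If $\pdeg(\OR_m)=\Theta((\log m)^c)$, then~\eqref{eq:lbd} and~\eqref{eq:ubd} give $\Omega(L^c)$ and $O(L^c)$ respectively, which proves Remark~\ref{rem:const}.

\end{document}
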